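# Strongly scarred eigenstates for particles with spin on hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle on a compact hyperbolic surface whose spin is coupled to a flat non-abelian gauge field, and let the dimension of the spin space depend on $\hbar$. We prove that every ensemble of coherent states of polynomial regularity, propagated for a logarithmic time, occurs with a fixed positive weight in an exact eigenstate. Hence there are eigenstates that keep a fixed fraction of their mass on any given closed geodesic as $\hbar\to0$, and eigenstates that attain Bérard's bound $(\hbar|\log\hbar|)^{-1/2}$ on the amplitude. The eigenstates are first constructed in a separable spin space. Subsequently the spin is made finite, at the price of a matrix potential that is smaller than any prescribed function of $\hbar$. Quantum unique ergodicity therefore cannot hold uniformly in the spin.

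## 1 Introduction

A coherent state launched along an unstable periodic orbit follows that orbit up to the Ehrenfest time, which is of order $|\log\hbar|$ [CR97]. Heller observed that such recurrences leave visible traces, called scars, in some eigenfunctions [Hel84]. A scar is *strong* if it carries a positive fraction of the $L^2$-mass in the limit $\hbar\to0$. The quantum unique ergodicity conjecture of Rudnick and Sarnak [RS94] excludes strong scars for the Laplacian on a negatively curved manifold. It is known for Hecke eigenfunctions on arithmetic surfaces [Lin06].

Without arithmetic structure, the main results on individual eigenfunctions rest on propagation for logarithmic times. They include Bérard's bound on the amplitude [Bér77], the entropy bounds of Anantharaman and Nonnenmacher [Ana08, AN07], and the full support theorem of Dyatlov and Jin [DJ18]; see [Non26] for a recent survey. In the opposite direction, strong scars exist for quantised cat maps, where they come from exceptionally short quantum periods [FND03]. On hyperbolic surfaces they have been constructed for quasimodes with an energy width of order $\hbar/|\log\hbar|$ [Bro15, EN17]. The weight obtained there tends to zero when the width is reduced to $o(\hbar/|\log\hbar|)$.

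For a particle with spin the dimension $2s+1$ of the spin space is a second parameter. Bolte and Glaser studied quantum ergodicity [BG00] and the propagation of coherent states [BG05] for Hamiltonians with a scalar principal symbol and a matrix valued spin-orbit term. They pointed to the lack of a theory that is uniform in $\hbar$ and $s$; further joint limits are treated in [Rob24]. Uniform results do exist when the coupling is a flat gauge field,
$$\hat H=\tfrac{\hbar^2}{2}\nabla^*\nabla,\qquad \nabla\ \text{a flat unitary connection}. \tag{1.1}$$
Such a field rotates the spin but exerts no force, so the translational motion is the geodesic flow for every $s$. Quantum ergodicity then holds uniformly along families of bundles of growing rank [MM24], and the estimate of Dyatlov and Jin holds uniformly over all flat Hilbert bundles [FGW26]. One may therefore ask whether quantum unique ergodicity holds uniformly, too.

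We show that it does not, on any compact hyperbolic surface $M$. There is a constant $c>0$, depending only on $M$, with the following two properties. For every probability measure $\nu$ invariant under the geodesic flow there are Hamiltonians (1.1) and exact eigenstates all of whose semiclassical measures satisfy
$$\mu\ge c\,\nu .$$
There are also normalised eigenstates with $\sup|\Psi|^2\ge c/(\hbar|\log\hbar|)$, which is the order of Bérard's upper bound. In these statements (Theorem 4.5) the spin space may have infinite dimension. They remain true for finite spin and finite holonomy if one adds an arbitrarily small smooth matrix potential (Theorem 4.6). For the scalar Laplacian they give strongly scarred quasimodes of arbitrarily small width on finite covers of $M$ (Corollary 4.7). The bundle depends on $\hbar$, so the conjecture of [RS94] itself is not contradicted.

The closest analogue we know is the construction of localised eigenvectors on regular graphs of high girth by gluing trees [GS21, AGS21]. On a surface there are two new obstacles. The fundamental group is not free, and unique continuation prevents one from modifying a solution locally. We overcome the first by gluing along a randomly placed Farey tessellation. This combines the treeability of surface groups [Gab00] with the extension of positive definite kernels along trees, compare [BT07]. We overcome the second by an iteration that removes the error of a quasimode by deforming the gauge field.

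In section 2 we specify the Hamiltonians and observables. Section 3 describes the coherent states and their ensembles. The principal results are in section 4, where we first construct quasimodes of polynomial accuracy, then turn them into eigenstates, and finally draw the consequences. Section 5 discusses the scope of the results. Three auxiliary lemmas are proved in the appendix.

## 2 Background

Let $G=\mathrm{PSL}(2,\mathbb R)$ act on the upper half-plane $\mathbb H$, and let $M=\Gamma\backslash\mathbb H$, with $\Gamma\subset G$, be a compact hyperbolic surface. Put $o=\mathrm i$, let $k_\theta$ be the rotation by the angle $\theta$ about $o$, and let $a_t z=\mathrm e^tz$. We identify $S^*M$ with $\Gamma\backslash G$ so that the geodesic flow is $g\mapsto ga_t$. Haar measure and area are normalised to give $\Gamma\backslash G$ and $M$ mass one. Scalar products are antilinear in the first argument.

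Energies are written as $E=\frac14+r^2$, where $r=1/\hbar$ is large. Constants $C,c>0$ depend only on $M$. The notation $X\lesssim Y$ means $X\le r^CY$, so **it suppresses fixed powers of $r$**.

A flat unitary connection is described by its holonomy, a unitary representation $\rho$ of $\Gamma$ on a separable Hilbert space $\mathcal K$. A *section* is a function $\Psi:\mathbb H\to\mathcal K$ with $\Psi(\gamma x)=\rho(\gamma)\Psi(x)$, and $\|\Psi\|^2=\int_M|\Psi|^2$. On sections $\nabla^*\nabla$ acts as $L:=-\Delta$. Local elliptic estimates apply to each component, so these estimates and the Sobolev inequalities hold with constants independent of $\rho$. We say that $\Psi$ has *width $\epsilon$ about $E$* if it lies in the spectral subspace of $L$ for $[E-\epsilon,E+\epsilon]$.

Finite-dimensional bundles fit the form of a spin-orbit Hamiltonian. A quadratic partition of unity subordinate to flat trivialisations embeds the bundle isometrically in a trivial bundle $M\times\mathbb C^{2s+1}$. If $\Pi$ is the projection onto the image, $\nabla$ is the restriction of $\mathrm d+[\Pi,\mathrm d\Pi]$. Thus (1.1) is a direct summand of an operator with principal symbol $|\xi|^2/2$ and a matrix valued subprincipal symbol. The coefficients and all their derivatives are bounded in operator norm, independently of $\rho$ and $s$.

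We only measure translational observables. Their expectation values are determined by the $\Gamma$-invariant, positive definite kernel
$$K_\Psi(x,y)=\langle\Psi(y),\Psi(x)\rangle .$$
Conversely, by the GNS construction every smooth, invariant, positive definite kernel is of this form, with the values of $\Psi$ spanning a dense subspace of $\mathcal K$.

Fix a bounded fundamental domain $\mathcal F$ and an open disc $D$ about $o$ that contains the closed unit neighbourhood of $\mathcal F$. Write $\|K\|_D$ for the norm in $L^2(D\times D)$. We call an integral operator $P$ on $\mathbb H$ *local* if its kernel is scalar, $\Gamma$-invariant, bounded by $r^4$, and supported in $d(x,y)\le1$. For such $P$ and Hilbert space valued functions $\Psi,\Psi'$ on $D$,
$$\Bigl|\|P\Psi\|^2_{L^2(\mathcal F)}-\|P\Psi'\|^2_{L^2(\mathcal F)}\Bigr|\le Cr^8\,\|K_\Psi-K_{\Psi'}\|_D . \tag{2.1}$$
A quantisation $\mathrm{Op}_\hbar(b)$ of $b\in C_0^\infty(T^*M)$, with kernel cut off near the diagonal, is local for large $r$. A *semiclassical measure* of a family of normalised sections is a measure $\mu$ such that $\langle\Psi,\mathrm{Op}_\hbar(b)\Psi\rangle\to\int b\,\mathrm d\mu$ for all $b$ along a sequence $\hbar\to0$, see [Zwo12].

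We need some harmonic analysis, for which we refer to [Lan85, Iwa02]. Let $\omega_\lambda(t)$, $\lambda\ge0$, be the radial eigenfunction of $-\Delta$ with eigenvalue $\lambda$ and $\omega_\lambda(0)=1$. The kernel $\omega_\lambda(d(x,y))$ is positive definite, and
$$
\begin{aligned}
&0<\omega_\lambda(t)\le1,\quad 1-\omega_\lambda(t)\le\lambda t &&(\lambda\le\tfrac14),\\
&|\omega_\lambda(t)|\le\omega_{1/4}(t)\le C(1+t)\mathrm e^{-t/2} &&(\lambda\ge\tfrac14),\\
&|\omega_\lambda(t)|\le C\mathrm e^{-t/2} &&(\lambda\ge1).
\end{aligned}\tag{2.2}
$$

A function $u$ on $G$ has *weight* $n$ if $u(gk_\theta)=\mathrm e^{\mathrm in\theta}u(g)$. Sections are the $\rho$-equivariant functions of weight zero. The left-invariant raising and lowering operators $X_\pm$ change the weight by $\pm1$. They are complex conjugates of each other, and $X_+^*=-X_-$ on equivariant functions. We normalise them so that on weight $n$
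$$-X_-X_+=\Omega+n(n+1),\qquad -X_+X_-=\Omega+n(n-1), \tag{2.3}$$
where $\Omega$ is the Casimir operator, equal to $L$ on weight zero.

The spectral gap of $M$ and [CHH88] provide $\delta>0$ such that scalar functions $F,F'\in L^2(\Gamma\backslash G)$ of mean zero, each of a single weight, satisfy
$$\Bigl|\int\overline{F'(g)}\,F(ga_t)\,\mathrm dg\Bigr|\le C\mathrm e^{-\delta t}\|F\|\,\|F'\|,\qquad t\ge0 . \tag{2.4}$$
The constant does not depend on the weights. For every smooth $F$ of mean zero this implies
$$\sup_g\Bigl|\iint F(gk_\theta a_tk_{\theta'})\,\mathrm e^{-\mathrm ij\theta-\mathrm ij'\theta'}\,\mathrm d\theta\,\mathrm d\theta'\Bigr|\le C(1+j^2)\,\mathrm e^{-\delta t}\|F\|_{C^2}. \tag{2.5}$$
Indeed, (2.4) bounds the $L^2$-norm of the integral as a function of $g$, and the integration commutes with $\Omega$. The operator $\Omega-2\partial_\theta^2$ is elliptic and acts on the integral as $\Omega+2j^2$. The embedding $H^2\subset C^0$ in dimension three gives (2.5).

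## 3 Coherent states

### 3.1 Coherent states for the principal series

Let $\mathcal H=L^2(\partial\mathbb H)$, with the rotation invariant probability measure, and let $\mathcal P$ be the Poisson kernel. The principal series representation
$$(\pi_r(g)v)(\xi)=\mathcal P(go,\xi)^{1/2-\mathrm ir}\,v(g^{-1}\xi)$$
is unitary and irreducible, and is equivalent to $\pi_{-r}$. We usually write $\pi$ for $\pi_r$. The characters of the circle, with suitable phases, form an orthonormal basis $\phi_n$, $n\in\mathbb Z$, with $\phi_0=1$, such that the functions $\phi_n(g):=\pi(g)\phi_n$ have weight $n$ and
$$X_+\phi_n=\alpha_n\phi_{n+1},\qquad X_-\phi_{n+1}=-\alpha_n\phi_n,\qquad \alpha_n=\sqrt{E+n(n+1)} . \tag{3.1}$$
Taking absolute values in the definition of $\pi$ gives
$$|\langle\phi_m,\pi(a_t)\phi_n\rangle|\le\omega_{1/4}(t). \tag{3.2}$$

The unit vectors $\phi(x):=\phi_0(g)$, $x=go$, are coherent states in the sense of Perelomov [Per86]. They form a section for $\pi|_\Gamma$ with $L\phi=E\phi$ and $K_\phi=\omega_E(d(x,y))$. This eigenstate is perfectly equidistributed, and it will be the background on which scars are placed. The following bound limits how much of it we have to remove to make room for them.

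**Lemma 3.1.** *For unit vectors $v,v'\in\mathcal H$ and $T\ge1$,*
$$\int_{d(o,go)\le T}|\langle v',\pi(g)v\rangle|^2\,\mathrm dg\le CT/r .$$

*Proof.* Let $F\in L^2(G)$ have norm one and be supported in the domain of integration. Put $f(z)=\langle v',\pi_z(F)v\rangle$ for real $z$. Since $|\log\mathcal P(go,\xi)|\le T$ on the support of $F$, the Fourier transform of $f$ is supported in $[-T,T]$. The Plancherel formula for $G$ gives
$$\int_{\mathbb R}|f(z)|^2\,z\tanh(\pi z)\,\mathrm dz\le C .$$
Hence $f_1(z)=f(z)\,\frac zr\,\frac{\sin(z-r)}{z-r}$ satisfies $\|f_1\|_{L^2}^2\le C/r$. Its Fourier transform is supported in $[-T-1,T+1]$, so $|f(r)|^2=|f_1(r)|^2\le CT/r$. Now take the supremum over $F$. ∎

### 3.2 Propagation along a geodesic

For $v\in\mathcal H$ and $g\in G$ the scalar function
$$u_g(x):=\langle\pi(g)v,\phi(x)\rangle \tag{3.3}$$
solves $(L-E)u_g=0$ on $\mathbb H$. For suitable $v$ it is the beam swept out by a wave packet that moves along the geodesic $ga_t$. To see this, realise $\mathcal H$ as $L^2(\mathbb R)$. Fix a real, normalised $\zeta\in C_0^\infty(-1,1)$ and let $v^\ell(\xi)=\ell^{-1/2}\zeta(\xi/\ell)$. For $v=v^\ell$ and $g$ the identity, (3.3) becomes
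$$u^\ell(x+\mathrm iy)=\frac1{\sqrt\pi}\int\Bigl(\frac y{(x-\xi)^2+y^2}\Bigr)^{1/2-\mathrm ir}v^\ell(\xi)\,\mathrm d\xi .$$
A change of variables shows that
$$u^\ell\circ a_t=\mathrm e^{\mathrm irt}\,u^{\ell'},\qquad \ell'=\mathrm e^{-t}\ell . \tag{3.4}$$

**Lemma 3.2.** *Let $r\to\infty$ with $r^{-0.6}\le\ell\le r^{-0.5}$. Then the functions $\sqrt r\,u^\ell$ are bounded in $L^2_{\rm loc}(\mathbb H)$. Their semiclassical measure is $c_0\,\mathrm dt$ on the orbit $\{a_t\}\subset S^*\mathbb H$, where $c_0>0$ depends only on the normalisation of area.*

*Proof.* We work on a compact subset of $\mathbb H$. For $|x|\ge r^{-0.3}$ the $\xi$-derivative of the phase is at least of order $r^{0.7}$, whereas a derivative of the amplitude costs at most $r^{0.6}$. Integration by parts gives $u^\ell=O(r^{-\infty})$ there. For $|x|\le r^{-0.3}$ a Taylor expansion gives
$$u^\ell=\frac{y^{-1/2+\mathrm ir}}{\sqrt\pi}\int\mathrm e^{\mathrm ir(x-\xi)^2/y^2}v^\ell(\xi)\,\mathrm d\xi+O(r^{-0.2}\ell^{1/2}).$$
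The error has squared $L^2$-norm $O(r^{-1.2})$. The Fresnel integral has squared norm $\pi y^2/r$ in $L^2(\mathrm dx)$, and it is also negligible on $|x|\ge r^{-0.3}$. Thus $r|u^\ell|^2y^{-2}\,\mathrm dx\,\mathrm dy$ tends to $\mathrm dy/y$ on the imaginary axis.

Finally, $u^\ell$ is a superposition, with bounded total weight, of WKB waves whose unit momenta point away from boundary points $\xi\to0$. Over the imaginary axis its wave front set therefore contains only the upward unit covectors. ∎

### 3.3 Ensembles of coherent states

An *ensemble* consists of a unit vector $v=\sum v_n\phi_n\in\mathcal H$ and a smooth probability density $\sigma$ on $\Gamma\backslash G$, both depending on $r$, such that
$$\sum_n|v_n|\le r,\qquad \|\sigma\|_{C^2}\le r^6 . \tag{3.5}$$
The vector $\phi_0$ is admissible. So is $v^\ell$ with $\ell=r^{-1/2}$, because the generator of rotations maps it to a vector of norm $O(\sqrt r)$.

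Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $(-\infty,0]$ and zero on $[1,\infty)$. For $p\in\mathbb H$ and $T\ge10$ put $\chi_p(g)=\chi(d(p,go)-T)$, and define an operator on $\mathcal H$ by
$$Q_p:=1+\frac{c_1r}{T}\int_G\chi_p(g)\,\bigl(\sigma(g)-1\bigr)\,|\pi(g)v\rangle\langle\pi(g)v|\,\mathrm dg . \tag{3.6}$$
Thus beams that start within distance $T$ of $p$ are removed from the background with uniform density and put back with density $\sigma$. By Lemma 3.1 we can fix $c_1>0$ so that
$$Q_p\ge\frac12+\frac{c_1r}T\int_G\chi_p\,\sigma\,|\pi(g)v\rangle\langle\pi(g)v|\,\mathrm dg,\qquad \|Q_p\|\lesssim1 . \tag{3.7}$$
Moreover, $Q_{\gamma p}=\pi(\gamma)Q_p\pi(\gamma)^{-1}$ for $\gamma\in\Gamma$.

The function $\Psi_p(x):=Q_p^{1/2}\phi(x)$ is an exact solution of $(L-E)\Psi_p=0$ on $\mathbb H$. We denote its kernel by $K_p$. Unfolding the integral in (3.6) and using $\int(\sigma-1)=0$ gives
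$$\int_{\mathcal F}K_x(x,x)\,\mathrm dx=1 . \tag{3.8}$$
In general $\Psi_p$ is not a section, since it depends on the base point $p$. Locally, however, its kernel hardly does.

**Lemma 3.3.** *If $R\ge2$ and $p',x,y\in B(p,R)$, then $|K_p(x,y)-K_{p'}(x,y)|\lesssim\mathrm e^{CR-\delta T/2}$.*

*Proof.* By subdividing the segment from $p$ to $p'$ we may assume $d(p,p')\le2$. The difference equals
$$\frac{c_1r}T\int(\chi_p-\chi_{p'})(\sigma-1)\,u_g(x)\overline{u_g(y)}\,\mathrm dg .$$
Write $p=g_0o$ and $g=g_0k_\theta a_tk_{\theta'}$, so that $\mathrm dg$ is a multiple of $\sinh t\,\mathrm d\theta\,\mathrm dt\,\mathrm d\theta'$. The factor $\chi_p-\chi_{p'}$ is independent of $\theta'$ and is supported in $|t-T|\le3$. By the hyperbolic law of cosines its $\theta$-derivatives are uniformly bounded.

Next expand $\pi(g_0)^{-1}\phi(x)=\sum x_m\phi_m$. This vector is the function $\mathcal P(g_0^{-1}x,\cdot)^{1/2-\mathrm ir}$. Differentiating it three times gives $\sum(1+m^2)|x_m|\lesssim\mathrm e^{CR}$. We have
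$$u_g(x)=\sum_{m,n}x_m\overline{v_n}\,\langle\pi(a_t)\phi_n,\phi_m\rangle\,\mathrm e^{-\mathrm im\theta-\mathrm in\theta'},$$
and similarly for $y$. Insert these series and the Fourier series of $\chi_p-\chi_{p'}$, and apply (2.5) to $F=\sigma-1$. By (3.2), the product of $\sinh t$ and the two matrix coefficients is $O(T^2)$. With (3.5) the difference is $\lesssim\mathrm e^{CR}T^2\mathrm e^{-\delta T}$. ∎

## 4 Construction of eigenstates

### 4.1 Quasimodes of polynomial accuracy

Two vector valued functions with almost the same kernel almost agree after a rotation of the spin. We use such rotations to glue the solutions $\Psi_p$. To avoid compatibility conditions the pieces are arranged in a tree.

**Proposition 4.1.** *For every $N$ there is $C_N\ge2$ such that the following holds for large $r$, with $T=C_N\log r$. For every ensemble there are a representation $\rho$ and a normalised section $\Psi$ of width $r^{-N}$ about $E$ such that $\|K_\Psi-K_o\|_D\le r^{-N}$.*

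*Proof.* The images under $G$ of the Farey tessellation by ideal triangles form the space $Y=G/\mathrm{PSL}(2,\mathbb Z)$, which carries a $G$-invariant probability measure. In each tessellation $\mathcal T\in Y$ the adjacency graph of the triangles is a tree. For a triangle $\tau$ let $p_\tau$ be its centre, and put $\Psi_\tau=\Psi_{p_\tau}$. Let $R$ be a large parameter.

*Gluing two triangles.* For adjacent $\tau,\tau'$ let $B=B(p_\tau,R)\cap B(p_{\tau'},R)$, and define
$$J_\tau:L^2(B)\to\mathcal H,\qquad J_\tau f=\int_Bf(x)\Psi_\tau(x)\,\mathrm dx,$$
and likewise $J_{\tau'}$. These operators have the same null space, because each $Q_p$ is invertible. They have dense range, because $\phi$ is real analytic and $\pi$ is irreducible. If $J_\tau=U_\tau|J_\tau|$ is the polar decomposition, $W(\tau,\tau'):=U_\tau U_{\tau'}^*$ is therefore unitary on $\mathcal H$, with inverse $W(\tau',\tau)$.

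The Powers–Størmer inequality [PS70] states that $\|S^{1/2}-S'^{1/2}\|_{\rm HS}^2\le\|S-S'\|_{\rm tr}$ for positive operators $S,S'$. It yields
$$\|\Psi_\tau-W(\tau,\tau')\Psi_{\tau'}\|^2_{L^2(B)}=\bigl\||J_\tau|-|J_{\tau'}|\bigr\|_{\rm HS}^2\le\|J_\tau^*J_\tau-J_{\tau'}^*J_{\tau'}\|_{\rm tr}.$$
The last operator has kernel $(K_{p_\tau}-K_{p_{\tau'}})(y,x)$, which solves the eigenvalue equation in each variable. By elliptic estimates the bound of Lemma 3.3 extends to any fixed number of derivatives. Covering $B$ by $O(\mathrm e^R)$ unit discs then bounds the trace norm, and we obtain
$$\|\Psi_\tau-W(\tau,\tau')\Psi_{\tau'}\|_{L^2(B)}\lesssim\mathrm e^{CR-\delta T/4}. \tag{4.1}$$

*The representation.* For $x\in\mathbb H$ let $\tau(\mathcal T,x)$ be the triangle containing $x$, which is defined for almost every $\mathcal T$. Let $W_{\mathcal T}(x,y)$ be the ordered product of the $W(\tau,\tau')$ along the path in the tree from $\tau(\mathcal T,x)$ to $\tau(\mathcal T,y)$. It is measurable in $\mathcal T$, since a polar part is the strong limit of $J(J^*J+1/k)^{-1/2}$. Because the graph is a tree and the construction is canonical,
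$$W_{\mathcal T}(x,y)W_{\mathcal T}(y,z)=W_{\mathcal T}(x,z),\qquad W_{\gamma\mathcal T}(\gamma x,\gamma y)=\pi(\gamma)W_{\mathcal T}(x,y)\pi(\gamma)^{-1}$$
for $\gamma\in\Gamma$. On $\mathcal K=L^2(Y;\mathcal H)$ define
$$(\rho(\gamma)F)(\mathcal T)=W_{\mathcal T}(o,\gamma o)\,\pi(\gamma)F(\gamma^{-1}\mathcal T),\qquad \tilde\Psi(x)(\mathcal T)=W_{\mathcal T}(o,x)\,\Psi_{\tau(\mathcal T,x)}(x).$$
The two identities show that $\rho$ is a unitary representation and that $\tilde\Psi$ is a section for it.

*The error.* We compare $\tilde\Psi$ on $D$ with the exact solution $\Psi^\circ(x)(\mathcal T):=\Psi_{\tau(\mathcal T,o)}(x)$. Call $\mathcal T$ good if $D\subset B(p_\tau,R)$ for every triangle $\tau$ that meets $D$. The distance from a point to the centre of its own triangle is a $1$-Lipschitz function on $\mathbb H$. The part of an ideal triangle where this distance exceeds $t$ has area $O(\mathrm e^{-t})$. Hence $\mathcal T$ fails to be good with probability $O(\mathrm e^{-R})$.

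If $\mathcal T$ is good, $O(\mathrm e^R)$ triangles meet $D$, and they form a subtree because $D$ is convex. We can thus add up (4.1) along paths in this subtree. If $\mathcal T$ is not good, we use $|\Psi_\tau|\lesssim1$. Altogether,
$$\|\tilde\Psi-\Psi^\circ\|_{L^2(D)}\lesssim\eta:=\mathrm e^{-R/2}+\mathrm e^{CR-\delta T/4}. \tag{4.2}$$
The kernel of $\Psi^\circ$ is the average over $\mathcal T$ of $K_{p_\tau}$ with $\tau=\tau(\mathcal T,o)$. So Lemma 3.3 and (3.8) also give
$$\|K_{\tilde\Psi}-K_o\|_D\lesssim\eta,\qquad \bigl|\|\tilde\Psi\|-1\bigr|\lesssim\eta .$$

Choose $\vartheta\in C_0^\infty(D)$ whose $\Gamma$-translates sum to one. For any smooth section $u$,
$$|\langle(L-E)u,\tilde\Psi\rangle|=\Bigl|\int_D\langle(L-E)(\vartheta u),\tilde\Psi-\Psi^\circ\rangle\Bigr|\lesssim\eta\,\|(L+1)u\| .$$
Thus $\|(L-E)(L+1)^{-1}\tilde\Psi\|\lesssim\eta$, and the spectral component of $\tilde\Psi$ in $|L-E|>r^{-N}$ has norm $\lesssim r^N\eta$. We remove this component and normalise. Taking first $R$ and then $T$ to be large multiples of $\log r$ makes $\eta$ smaller than any given power of $1/r$. ∎

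### 4.2 From quasimodes to eigenstates

The weight of the ensemble in (3.7) is inversely proportional to $C_N$, so we cannot simply let $N\to\infty$. Instead we fix $N$ and remove the remaining error at a summable cost. To this end we add a small multiple of the eigenstate $\phi$ and couple it to the quasimode by a weak gauge field. The field is chosen so that it scatters $\phi$ into the negative of the error.

The required field comes from the occurrence of a discrete series in the tensor product of two principal series [Rep78]. We construct it directly, writing $\phi_n^*=\langle\phi_n,\cdot\rangle$.

**Lemma 4.2.** *Let $f$ be a $\mathcal K$-valued section of width one about $E$. There are equivariant functions $f_n$ of weight $n$, with $\|f_{n+1}\|\le C\|f\|/\alpha_n$ and $X_-f_1=f$, such that*
$$Z(g):=\sum_{n\in\mathbb Z}f_{n+1}(g)\,\phi_n(g)^*$$
*has the following properties. It is an equivariant function of weight one with values in the Hilbert–Schmidt operators from $\mathcal H$ to $\mathcal K$, and*
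$$X_-Z=0,\qquad Z\,X_-\phi=f,\qquad \|Z\|_{H^4}\le C\|f\| .$$

*Proof.* Put $f_0=-f/\alpha_{-1}$ and require
$$X_-f_{n+1}=-\alpha_{n-1}f_n . \tag{4.3}$$
For $n<0$ this defines $f_n$ in terms of $f_{n+1}$. For $n\ge0$ it is solved by $f_{n+1}=\alpha_{n-1}X_+(\Omega+n(n+1))^{-1}f_n$. The case $n=0$ gives $X_-f_1=f$.

All $f_n$ have $\Omega$-spectrum in $[E-1,E+1]$. Taking norms in (4.3) and using (2.3) gives
$$\alpha_n\|f_{n+1}\|=\bigl(1+O(\alpha_n^{-2})\bigr)\,\alpha_{n-1}\|f_n\| .$$
Since $\sum\alpha_n^{-2}\le C$, the bound on $\|f_{n+1}\|$ follows. The vectors $\phi_n(g)$ are orthonormal for each $g$, so the series for $Z$ converges in $L^2$, and $\|Z\|\le C\|f\|$.

By (3.1) and (4.3), $X_-(f_{n+1}\phi_n^*)=S_{n+1}-S_n$, where $S_n=\alpha_{n-1}f_n\phi_n^*$. The $S_n$ are bounded and mutually orthogonal in $L^2$, so they tend weakly to zero as $|n|\to\infty$. Hence $X_-Z=0$ in the sense of distributions. On a fixed weight this is a Cauchy–Riemann equation, and elliptic regularity gives the $H^4$-bound. Finally, $ZX_-\phi=-\alpha_{-1}Z\phi_{-1}=-\alpha_{-1}f_0=f$. ∎

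A unitary connection that contains $Z$ also contains $Z^*$. This creates a new error in the $\mathcal H$-component, which is larger than the old one. The point of the next proof is that the new error has very little spectral mass near $E$, because the geodesic flow is mixing.

**Proposition 4.3.** *There is $N_0$ such that the following holds for large $E$ and $0<\epsilon\le E^{-N_0}$. Let $\Psi$ be a normalised section of width $\epsilon$ about $E$, for any representation. Then there are another representation and a normalised section $\Psi'$ of width $\epsilon/2$ about some $E'$ such that*
$$|E'-E|\le\epsilon^{1/2},\qquad \|K_{\Psi'}-K_\Psi\|_D\le\epsilon^{1/50}.$$

*Proof. Step 1: creating a spectral gap.* This step will allow us to turn an almost flat connection into a flat one. Let $\psi$ be the section given by the GNS construction for the kernel $\omega_\epsilon(d(x,y))$. We use the correlation function $c_\Psi(t)$ and the function $h_w$ of the appendix, with $w=\epsilon^{0.95}$.

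We have $c_{\Psi\otimes\psi}=\omega_\epsilon c_\Psi$, and $|c_\Psi(t)|\le C\mathrm e^{-t/2}$ by (2.2). Lemma A.1 therefore gives
$$\bigl|\langle\Psi\otimes\psi,h_w(L)\Psi\otimes\psi\rangle-\langle\Psi,h_w(L)\Psi\rangle\bigr|\lesssim\int_0^\infty\frac{w\,\epsilon t}{(1+wt)^3}\,\mathrm dt\lesssim\epsilon^{0.05}.$$
Moreover, $\langle\Psi,h_w(L)\Psi\rangle\ge1-\epsilon^{0.1}$. Hence the spectral component of $\Psi\otimes\psi$ in $|L-E|>w$ has norm $\lesssim\epsilon^{1/40}$. Remove it and normalise. This gives a section $\Psi_1$, with values in a space $\mathcal K_1$, such that
$$\|K_{\Psi_1}-K_\Psi\|_D\lesssim\epsilon^{1/40}. \tag{4.4}$$
Put $E'=\langle\Psi_1,L\Psi_1\rangle$ and $f=(L-E')\Psi_1$. Then
$$|E'-E|\le w,\qquad\|f\|\le2w,\qquad\langle f,\Psi_1\rangle=0,\qquad \sup|X_+\Psi_1|\lesssim1 .$$
For the rest of the proof $\pi$, $\phi$, $\alpha_n$ and $h_w$ refer to the energy $E'$.

*Step 2: deforming the connection.* Let $Z$ be given by Lemma 4.2, and put $\beta=\epsilon^{0.05}$. On the bundle with fibre $\mathcal K_1\oplus\mathcal H$ define a skew-adjoint one-form $A$ by its components $A_\pm=A(X_\pm)$,
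$$A_+=\beta^{-1}\begin{pmatrix}0&Z\\0&0\end{pmatrix},\qquad A_-=-A_+^* .$$
Then $\|A\|_{H^4}\le C\epsilon^{0.9}$. Since $X_-A_+=X_+A_-=0$, the form $A$ is closed and co-closed.

The Hilbert–Schmidt operators on $\mathcal K_1\oplus\mathcal H$ split into two blocks according to their range. One block has the representation of $\psi$ as a tensor factor, and the other has $\pi$. By Lemma A.2, $L\ge\epsilon$ on this bundle. Lemma A.3 thus provides a skew-adjoint one-form $A'$ with $\|A'\|_{H^4}\le C\epsilon^{1.3}$ such that $\mathrm d+A+A'$ is flat. The Laplacian $L'$ of this connection satisfies
$$\|L'u-(L-A_+X_--A_-X_+)u\|\le C\epsilon^{1.3}\|u\|_{H^1}. \tag{4.5}$$
Since $ZX_-\phi=f$,
$$(L-E'-A_+X_--A_-X_+)(\Psi_1\oplus\beta\phi)=0\oplus q,\qquad q:=\beta^{-1}Z^*X_+\Psi_1 . \tag{4.6}$$

*Step 3: removing the new error.* We have $q=\sum q_n\phi_n$, where
$$q_n(g)=\beta^{-1}\langle f_{n+1}(g),X_+\Psi_1(g)\rangle$$
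is a scalar function on $\Gamma\backslash G$ of weight $-n$, and $\|q_n\|\lesssim\epsilon^{0.9}/(1+|n|)$. Every $q_n$ has mean zero. For $n\ne0$ this follows from the weight. For $n=0$ it follows from
$$\langle f_1,X_+\Psi_1\rangle=-\langle f,\Psi_1\rangle=0 .$$

Let $q'$ be the part of $q$ with $|n|\le\epsilon^{-1/2}$, so that $\|q-q'\|\lesssim\epsilon^{1.15}$. Its correlation function is
$$c_{q'}(t)=\sum_{m,n}\langle\phi_m,\pi(a_t)\phi_n\rangle\int\overline{q_m(g)}\,q_n(ga_t)\,\mathrm dg ,$$
with both indices in this range. By (2.4) and (3.2),
$$|c_{q'}(t)|\lesssim\epsilon^{1.8}|\log\epsilon|^2\,(1+t)\,\mathrm e^{-(1/2+\delta)t}.$$
Lemma A.1, now with width $\epsilon^{1/2}$, gives $\langle q',h_{\sqrt\epsilon}(L)q'\rangle\lesssim\epsilon^{2.3}|\log\epsilon|^2$. If $\Pi$ denotes the spectral projection of $L$ onto $|L-E'|\le\epsilon^{1/2}$, we conclude that $\|\Pi q\|\lesssim\epsilon^{1.1}$.

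Put $z=(L-E')^{-1}(1-\Pi)q$, so that $\|z\|_{H^2}\lesssim\epsilon^{0.4}$, and let $\Phi=\Psi_1\oplus(\beta\phi-z)$. The terms in which $A$ acts on $z$ have norm $\lesssim\epsilon^{1.3}$. Hence (4.5) and (4.6) imply
$$\|(L'-E')\Phi\|\lesssim\epsilon^{1.1}.$$

*Step 4: conclusion.* Trivialise the flat connection $\mathrm d+A+A'$ over $\mathbb H$ by parallel transport to $o$. This turns $L'$ into $L$, and $\Phi$ into a section for the new holonomy. On $D$ the transport differs from the identity by $O(\epsilon^{0.9})$. The spectral component of the resulting section in $|L-E'|>\epsilon/2$ has norm $\lesssim\epsilon^{0.1}$. Remove it and normalise to obtain $\Psi'$. Together with (4.4) and $\|\beta\phi-z\|\lesssim\epsilon^{0.05}$ this gives $\|K_{\Psi'}-K_\Psi\|_D\lesssim\epsilon^{1/40}$. For $N_0$ large the suppressed powers of $r$ are at most $\epsilon^{-1/200}$. ∎

An iteration now yields our general result.

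**Theorem 4.4.** *For every compact hyperbolic surface $M$ there is $c>0$ such that the following holds for all large $r$. For every ensemble $(v,\sigma)$ there are a unitary representation $\rho$ of $\Gamma$ and a normalised section $\Psi$ with*
$$L\Psi=E'\Psi,\qquad |E'-r^2|\le1,$$
*such that every local operator $P$ satisfies*
$$\|P\Psi\|^2\ \ge\ \frac{c\,r}{\log r}\int_{\Gamma\backslash G}\|Pu_g\|^2_{L^2(B(go,\log r))}\,\sigma(g)\,\mathrm dg-\frac1r . \tag{4.7}$$
*Here $u_g$ is the beam (3.3).*

*Proof.* Apply Proposition 4.1 with $N=\max\{3N_0,1000\}$. Then apply Proposition 4.3 repeatedly, with $\epsilon_j=2^{-j}r^{-N}$. We obtain normalised sections $\Psi^{(j)}$ of width $\epsilon_j$ about energies $E_j$. The energies stay within distance $\frac12$ of $E$ and converge to some $E'$, and
$$\|K_{\Psi^{(j)}}-K_o\|_D\le r^{-N}+\sum_i\epsilon_i^{1/50}\le r^{-10}.$$

For fixed $r$, elliptic estimates bound all derivatives of $\Psi^{(j)}$ uniformly in $j$. A subsequence of the kernels therefore converges in $C^\infty_{\rm loc}(\mathbb H\times\mathbb H)$. The limit is invariant and positive definite, and it solves the eigenvalue equation with eigenvalue $E'$ in each variable. The GNS construction gives a normalised section $\Psi$ with $L\Psi=E'\Psi$ and $\|K_\Psi-K_o\|_D\le r^{-10}$.

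By (2.1) and (3.7),
$$\|P\Psi\|^2+\frac1r\ge\|P\Psi_o\|^2_{L^2(\mathcal F)}\ge\frac{c_1r}T\int_G\int_{\mathcal F}\chi_o(g)\,\sigma(g)\,|Pu_g(x)|^2\,\mathrm dx\,\mathrm dg .$$
Here $T=C_N\log r$, and $\chi_o(g)=1$ whenever $x\in\mathcal F$ and $d(x,go)\le\log r$. We restrict the integral to this set. The integrand is then invariant under $(x,g)\mapsto(\gamma x,\gamma g)$, and unfolding gives (4.7). ∎

### 4.3 Strong scars

**Theorem 4.5.** *For every compact hyperbolic surface $M$ there is $c>0$ with the following properties.*

*(i) Let $\nu$ be a probability measure on $S^*M$ that is invariant under the geodesic flow. For all large $r$ there are flat unitary bundles and normalised eigenstates $L\Psi_r=E_r\Psi_r$, with $|E_r-r^2|\le1$, such that every semiclassical measure $\mu$ of the family satisfies*
$$\mu\ge c\,\nu .$$

*(ii) For every $x_0\in M$ there is a family of such eigenstates for which the mean of $|\Psi_r|^2$ over $B(x_0,1/r)$ is at least $c\,r/\log r$.*

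*Proof.* (i) Take $v=v^\ell$ with $\ell=r^{-1/2}$. Let $\sigma$ be the right convolution of $\nu$ with a standard mollifier on $G$, supported within distance $1/(3r)$ of the identity. Then $\|\sigma\|_{C^2}=O(r^5)$, so (3.5) holds.

Let $P=\mathrm{Op}_\hbar(b)$ and $U=\{x+\mathrm iy:|x|<1,\ 1<y<\mathrm e\}$. For integers $0\le j\le\frac1{10}\log r$ the sets $ga_jU$ are disjoint and lie in $B(go,\log r)$. By (3.4) and Lemma 3.2,
$$r\,\|Pu_g\|^2_{L^2(ga_jU)}=c_0\int_j^{j+1}|b(ga_t)|^2\,\mathrm dt+o(1).$$
The error is uniform in $g$ and $j$. Indeed, Lemma 3.2 holds along every admissible sequence of $\ell$, and the pull-back of $P$ by $ga_j$ depends only on the point $\Gamma ga_j$ of a compact space.

For these times the mollification displaces $ga_t$ by $O(r^{-0.9})$. Since $\nu$ is invariant, $\int|b(ga_t)|^2\sigma(g)\,\mathrm dg=\int|b|^2\,\mathrm d\nu+o(1)$. Summing over $j$ in (4.7) yields
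$$\liminf_{r\to\infty}\|\mathrm{Op}_\hbar(b)\Psi_r\|^2\ge c\int|b|^2\,\mathrm d\nu$$
for every $b$, which proves (i).

(ii) Take $v=\phi_0$, so that $u_g(x)=\omega_E(d(x,go))\ge\frac12$ on $B(go,1/r)$. Let $\sigma$ be a mollified point mass, supported over $B(x_0,1/(3r))$. For $x$ in a lift of this ball let $Pu(x)$ be $r$ times the mean of $u$ over $B(x,1/(3r))$, and let $Pu(x)=0$ otherwise. Then $P$ is local, and the norms of $Pu_g$ in (4.7) are bounded below on the support of $\sigma$. On the other hand, $\|P\Psi\|^2$ is at most a constant times the mean of $|\Psi|^2$ over $B(x_0,1/r)$. ∎

To pass to finite spin we use a theorem of Lubotzky and Shalom [LS04]: for a surface group, the representations with finite image are dense in the unitary dual. In terms of matrix coefficients this means the following. Given a unitary representation $\rho$ and finitely many vectors $w_i$, the functions $\langle w_i,\rho(\gamma)w_j\rangle$ can be approximated, simultaneously on any finite subset of $\Gamma$, by those of vectors $w_i'$ in a finite-dimensional unitary representation with finite image.

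**Theorem 4.6.** *Let $\epsilon(r)>0$ and $k(r)\in\mathbb N$ be arbitrary functions. Both parts of Theorem 4.5 hold, with a smaller $c$ depending only on $M$, for flat bundles of finite rank and finite holonomy and for normalised eigenstates*
$$(L+V_r)\Psi_r=E_r\Psi_r .$$
*Here $V_r$ is a smooth hermitian matrix potential with $\|V_r\|_{C^{k(r)}}\le\epsilon(r)$.*

*Proof.* Fix $r$ and $k=k(r)$, and let $\Psi$ be given by Theorem 4.4. Replace it by $(\Psi\oplus\phi)/\sqrt2$, with $\phi$ taken at the energy $E'$. Then $|\Psi|^2\ge\frac12$ everywhere.

With $\vartheta$ as in the proof of Proposition 4.1, $\Psi=\sum_\gamma\rho(\gamma)(\vartheta\Psi)\circ\gamma^{-1}$. Approximate $\vartheta\Psi$ in $C^{k+2}$ by a finite sum $\sum\vartheta_iw_i$, with scalar functions $\vartheta_i\in C_0^\infty(D)$ and constant vectors $w_i$. Then replace $\rho$ and the $w_i$ by approximations with finite image. The kernel of the resulting section $\Psi'$ is as close as we wish to $K_\Psi$ on $D\times D$, with $k+2$ derivatives in each variable. In particular $|\Psi'|^2\ge\frac14$, the $C^k$-norm of $\Psi'$ stays bounded, and $f=(L-E')\Psi'$ is as small as we wish in $C^k$.

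Now replace $\Psi'$ by the normalisation of $\Psi'\oplus\overline{\Psi'}$, and $f$ accordingly. Then $\langle\Psi'(x),f(x)\rangle$ is real for every $x$. Hence
$$V=-\frac{f\Psi'^*+\Psi'f^*}{|\Psi'|^2}+\frac{\langle\Psi',f\rangle\,\Psi'\Psi'^*}{|\Psi'|^4},$$
with all products taken pointwise, is hermitian and satisfies $V\Psi'=-f$. It is as small as we wish in $C^k$. The two direct sums reduce $\|P\Psi\|^2$ by at most a factor of four. By (2.1), the inequality (4.7) thus persists with $c/5$ in place of $c$. This inequality is all that the proof of Theorem 4.5 uses. ∎

**Corollary 4.7.** *There is $c>0$, depending only on $M$, with the following property. Let $U\subset M$ be any neighbourhood of a closed geodesic. For all sufficiently large $r$ and every $\epsilon>0$ there are a finite cover of $M$, a number $E'$ with $|E'-r^2|\le1$, and a normalised scalar function $u$ on the cover, such that $\|(\Delta+E')u\|\le\epsilon$ and $u$ has mass at least $c$ over $U$.*

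*Proof.* Apply Theorem 4.6 with $\nu$ carried by the geodesic. For large $r$ we obtain $\int_U|\Psi|^2\ge2c$ and $\|(L-E')\Psi\|^2\le c\epsilon^2$. The components $u_i$ of $\Psi$ are functions on the finite cover $\ker\rho\backslash\mathbb H$, to which we give area one. Let $\tilde U$ be the preimage of $U$. Then
$$\sum_i\Bigl(\int_{\tilde U}|u_i|^2-c\|u_i\|^2-\epsilon^{-2}\|(L-E')u_i\|^2\Bigr)\ge0 .$$
Some non-zero $u_i$ has a non-negative summand, and its normalisation has both properties. ∎

## 5 Discussion

The weight of the scar is a ratio of two logarithmic times. A coherent state stays near its orbit for a multiple of $|\log\hbar|$. After a larger multiple $T$ of $|\log\hbar|$, mixing has made the ensemble locally indistinguishable from the background, to a high power of $\hbar$ (Lemma 3.3). From then on a rotation of the spin can exchange the two, and the motion closes up into a stationary state. For cat maps the closing is provided by a short quantum period [FND03]. Here it requires no arithmetic property of the surface.

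For the amplitude, the result determines the uniform growth rate. Bérard's proof estimates the terms of a sum over $\Gamma$ separately, so it applies to all unitary $\rho$ and gives $|\Psi(x)|^2\le Cr/\log r$. By Theorem 4.5(ii) this order is attained. Hölder's inequality also gives $\|\Psi\|_{L^p}\ge c\,r^{1/2-2/p}(\log r)^{-1/2}$ for $p>6$, which is the rate in the upper bound of Hassell and Tacy [HT15].

These facts restrict the methods available for the scalar problem. An argument that applies uniformly to all flat Hilbert bundles cannot prove quantum unique ergodicity, and it cannot improve the order of Bérard's bound. Nor can quantum unique ergodicity follow from an argument that applies uniformly to sufficiently accurate quasimodes on all finite covers.

Several questions remain open. We have not computed $c$, and the use of [LS04] gives no bound on the spin in Theorem 4.6. We do not know whether $V_r=0$ can be achieved in finite rank, or whether the quasimodes of Corollary 4.7 can be replaced by eigenfunctions. Our gauge fields are general unitary ones, whereas the couplings in [BG05] are linear in the spin operators. Finally, both the gluing along a tree and Lemma A.3 use that $M$ has dimension two.

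## Appendix: Spectral estimates and flat deformations

The mean over circles of radius $t$ acts on sections as the function $\lambda\mapsto\omega_\lambda(t)$ of $L$. Therefore the correlation function of a section is
$$c_\Psi(t):=\int_{\Gamma\backslash G}\langle\Psi(go),\Psi(ga_to)\rangle\,\mathrm dg=\langle\Psi,\omega_L(t)\Psi\rangle .$$
For $0<w\le1$ put $h_w(\lambda)=\exp(-(\lambda-E)^2/w^2)$.

**Lemma A.1.** *There is a function $\kappa_w$, independent of $\rho$, such that every section satisfies*
$$\langle\Psi,h_w(L)\Psi\rangle=\int_0^\infty\kappa_w(t)\,c_\Psi(t)\,\mathrm dt,\qquad |\kappa_w(t)|\lesssim\frac{w\,\mathrm e^{t/2}}{(1+wt)^3}.$$

*Proof.* The function $z\mapsto h_w(\frac14+z^2)$ is even and entire, and it decays rapidly in every horizontal strip. Let $F(u)=\frac1{2\pi}\int h_w(\frac14+z^2)\mathrm e^{-\mathrm izu}\,\mathrm dz$. The inversion formula for the Selberg transform [Iwa02] gives $h_w(\lambda)=\int_0^\infty\kappa_w\,\omega_\lambda\,\mathrm dt$ for all $\lambda\ge0$, where
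$$\kappa_w(t)=-\sqrt2\,\sinh t\int_t^\infty\frac{F'(u)\,\mathrm du}{\sqrt{\cosh u-\cosh t}}$$
is integrable. The identity now follows from the spectral theorem. Integrating by parts up to three times gives $|F'(u)|\lesssim w(1+wu)^{-3}$. The bound on $\kappa_w$ then follows from $\cosh u-\cosh t\ge\sinh t\,\sinh(u-t)$. ∎

**Lemma A.2.** *Let $0<\lambda\le\frac14$. Suppose that $\rho_1$ has a section $\psi$ whose values span a dense subspace and satisfy $|\langle\psi(x),\psi(y)\rangle|\le\omega_\lambda(d(x,y))$. Then $L\ge\lambda$ on the sections of $\rho_1\otimes\rho_2$, for every unitary $\rho_2$.*

*Proof.* Consider a section $u$ that on $\mathcal F$ equals $\psi(z)\otimes u_2(x)$, with $z\in\mathbb H$ fixed and $u_2$ bounded. Such sections span a dense subspace. For $x\in\mathcal F$ and $y\in\gamma\mathcal F$, the distances $d(z,\gamma z)$ and $d(x,y)$ differ by a bounded amount. Harnack's inequality for the positive eigenfunction $\omega_\lambda$ therefore gives $|\langle u(x),u(y)\rangle|\le C_u\,\omega_\lambda(d(x,y))$.

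The heat kernel of $\mathbb H$ is positive, so $\langle u,\mathrm e^{-tL}u\rangle\le C_u\mathrm e^{-\lambda t}$ for all $t>0$. Thus $u$ has no spectral mass below $\lambda$. ∎

The last lemma is a quantitative form of Kuranishi's method for deforming flat connections, compare [GM88]. Forms take values in the skew-adjoint Hilbert–Schmidt operators on $\mathcal K$, on which $\Gamma$ acts by conjugation.

**Lemma A.3.** *Suppose that $L\ge\epsilon$ on the sections of this bundle of operators. Let $A$ be a closed one-form with $\|A\|_{H^4}\le c\sqrt\epsilon$, where $c$ is small enough. Then there is a one-form $A'$ with $\|A'\|_{H^4}\le C\epsilon^{-1/2}\|A\|_{H^4}^2$ such that $\mathrm d+A+A'$ is flat.*

*Proof.* On a surface the Hodge star identifies the Laplacian $\mathrm d\mathrm d^*$ on two-forms with $L$. So $S=\mathrm d^*(\mathrm d\mathrm d^*)^{-1}$ is defined on all two-forms, $\mathrm dS=1$, and $\|S\|_{L^2\to L^2}\le\epsilon^{-1/2}$. Since $S$ intertwines the Hodge Laplacians, its norm on $H^4$ is at most $C\epsilon^{-1/2}$.

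The Hilbert–Schmidt norm is submultiplicative, so the wedge product is bounded on $H^4$ with a constant independent of $\rho$. Hence
$$A'\mapsto-S\bigl((A+A')\wedge(A+A')\bigr)$$
is a contraction of the ball of radius $\|A\|_{H^4}$. Its fixed point obeys the stated bound. Since $\mathrm dA=0$, it also satisfies $\mathrm d(A+A')+(A+A')\wedge(A+A')=0$. ∎
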